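\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\mathop{\rm div}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[The no-slip paradox for planar two-phase flows]{The no-slip paradox for planar two-phase flows and the minimal dissipation of a moving contact line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the contact points of two viscous incompressible fluids in the plane cannot move along a no-slip wall if the dissipation is finite. The flow may be unsteady, the velocity need only belong to the energy class, and the interface is an arc which is of class $C^1$ away from the wall. No contact angle has to exist. For a wall with slip length $\lambda$ we show that every displacement of the interface dissipates an energy of order at least $\log(1/\lambda)$, and we find the optimal constant $8\pi/(\pi^2-4)$. Folded interfaces are controlled by means of a graph selector from symplectic topology.
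\end{abstract}

\maketitle

\section{Introduction and the main results}\label{S:1}

We consider two immiscible viscous fluids which fill a smooth domain $\Omega\subset\R^2$ and move according to the two-phase Navier--Stokes equations
\begin{subequations}\label{P}
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
\rho(\p_tu+u\cdot\nabla u)-\dv(2\mu Du)+\nabla p=F,\\[1ex]
\dv u=0,\qquad \p_t\chi+\dv(\chi u)=0
\end{array}
\right.
\end{equation}
in $(0,T)\times\Omega$. Here $\chi$ is the characteristic function of the first fluid and $Du$ is the symmetric part of $\nabla u$. The density $\rho$ and the viscosity $\mu$ are positive constants in each phase, and $F$ collects the capillary force and gravity. On the wall one imposes either the no-slip condition
\begin{equation}\label{noslip}
u=0\qquad\text{on $\p\Omega$},
\end{equation}
or Navier's condition with a friction coefficient $\beta>0$,
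\begin{equation}\label{slip}
u\cdot n=0,\qquad (2\mu Du\,n+\beta u)_{\rm tan}=0\qquad\text{on $\p\Omega$}.
\end{equation}
\end{subequations}
The quotient $\mu/\beta$ is the slip length. If $\E$ denotes the sum of the kinetic, potential, and interfacial energies, then physically admissible solutions satisfy
\begin{equation}\label{Energy}
\E(T)+\int_0^T\Big(\int_\Omega2\mu|Du|^2+\int_{\p\Omega}\beta|u|^2\Big)\,dt\leq\E(0),
\end{equation}
the boundary term being absent under \eqref{noslip}.

The no-slip paradox is the assertion that \eqref{noslip} and \eqref{Energy} forbid any motion of the points where the interface meets the wall. It goes back to Huh and Scriven \cite{HS71}, who computed the Stokes flow near a straight interface in uniform translation and found a logarithmically divergent dissipation. Dussan~V. and Davis \cite{DD74} showed that the velocity has to be multivalued at a moving contact line. Pukhnachev and Solonnikov \cite{PS82} proved that the Dirichlet integral is infinite for steady flows with a contact angle strictly between $0$ and $\pi$. The kinematics of flows which are regular up to the contact line is studied in \cite{FKB19}. These works rely on a description of the flow or of the interface at the contact point, and \eqref{Energy} provides no such description. In the plane, a velocity with finite dissipation may be unbounded and discontinuous, and it may fold the interface on arbitrarily small scales. The geometry does matter: when the ambient fluid is neglected, a liquid with contact angle $\pi$ can roll along the wall \cite{BT80}.

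For unsteady flows the question has mainly been studied in the lubrication approximation $\p_th+\p_x(h^3\p_x^3h)=0$, where it is stated as a conjecture in \cite{BBD95} and \cite[Conjecture 3.1]{KV25}. Kn\"upfer, Roodenburg, and Vel\'azquez \cite{KRV26} have recently proved pinning for limits of positive solutions. They also prove it for general motions with finite dissipation under an additional slope or entropy bound, and show that some additional hypothesis is needed in that setting. In the presence of a small slip length $\lambda$, the formal theory of wetting predicts a dissipation of order $\log(1/\lambda)$, cf. \cite{Co86, dG85}. Rigorous logarithmic laws for the lubrication model are obtained in \cite{GO02, DM21}. As far as we know, neither the paradox nor the logarithmic lower bound has been established for \eqref{P} without assumptions on the shape of the interface at the contact point.

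We prove both statements. As in \cite{DD74, FKB19, KRV26}, we separate the kinematics from the balance of momentum, which enters only through \eqref{Energy}.

\begin{defn}\label{D:1}
Let $U\subset\R^2$ be open and let $u\in L_1(0,T;H^1_{loc}(U))$ be divergence free. A \emph{material arc} in $U$ is a continuous map $\gamma:[0,T]\times[0,1]\to\ov U$ such that:
\begin{itemize}
\item[(a)] $\gamma(t,\cdot)$ is injective for every $t$, and $\gamma(t,\sigma)\in U$ for $0<\sigma<1$;
\item[(b)] $\p_\sigma\gamma$ exists, is continuous, and has no zeros in $[0,T]\times(0,1)$;
\item[(c)] near each point of the surface $\{(t,\gamma(t,\sigma)):0<t<T,\ 0<\sigma<1\}$, the characteristic function $\chi$ of one of its two sides solves $\p_t\chi+\dv(\chi u)=0$ in the sense of distributions.
\end{itemize}
We write $\Gamma(t):=\gamma(t,[0,1])$.
\end{defn}

Only continuity is required in time and at the end points. Near an end point the arc may be tangent to the wall, fold infinitely often, or have infinite length. Our first main result is the following theorem.

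\begin{thm}\label{T:A}
Let $u\in L_1(0,T;H^1_0(\Omega))$ be divergence free, and let $\gamma$ be a material arc in $\Omega$ with $\gamma(t,0)\in\p\Omega$ for all $t\in[0,T]$. Then
\[
\gamma(t,0)=\gamma(0,0)\qquad\text{for all $t\in[0,T]$}.
\]
\end{thm}

By Korn's inequality, the hypothesis on $u$ holds for every finite energy solution of \eqref{NS}, \eqref{noslip} satisfying \eqref{Energy}, whatever the densities, the viscosities, and the surface tensions are.

The second result concerns walls with slip. We denote points by $z=(x,y)$ and call $y$ the \emph{height} of $z$. For flows in $\HH:=\R\times(0,\infty)$ we set
\[
\cD_\lambda(u):=\int_0^T\Big(2\int_\HH|Du|^2\,dz+\frac1\lambda\int_\R|u_1(t,x,0)|^2\,dx\Big)\,dt,\qquad
\kappa:=\frac{8\pi}{\pi^2-4}.
\]
We say that $u$ \emph{displaces an interface of height $h$ by the distance $d$} if $u\in L_2(0,T;H^1(\HH))$ is divergence free, $u_2=0$ on $\p\HH$, and there is a material arc in $\R\times(0,h)$ such that $\gamma(t,0)$ has height $0$ and $\gamma(t,1)$ has height $h$ for all $t$, and
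\[
\Gamma(0)\subset[x\leq0],\qquad\Gamma(T)\subset[x\geq d].
\]

\begin{thm}\label{T:B}
Let $d,T>0$ and $h\geq2\lambda>0$.
\begin{itemize}
\item[(a)] If $u$ displaces an interface of height $h$ by the distance $d$, then
\begin{equation}\label{lower}
\cD_\lambda(u)\geq\frac{d^2}{T}\Big(\kappa\log\frac h\lambda-12\Big).
\end{equation}
\item[(b)] There exists such a field $u$ with $\cD_\lambda(u)\leq(d^2/T)(\kappa\log(h/\lambda)+C)$, where $C$ is an absolute constant.
\end{itemize}
\end{thm}

The field in (b) is a truncation of the flow of Huh and Scriven for a right angle and equal viscosities. To leading order, no unsteady or folded motion is therefore cheaper than this wedge. If $\mu\geq\mu_0$, $\beta\geq\mu_0/\lambda$, and the energy dissipated in \eqref{Energy} is at most $\E_0$, then \eqref{lower} gives, for small $\lambda$,
\[
d^2\leq\frac{\E_0T}{\mu_0(\kappa\log(h/\lambda)-12)}.
\]
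Hence, with bounded energy, a displacement of order one takes a time at least of order $\log(1/\lambda)$.

Theorem \ref{T:A} fails when $H^1$ is replaced by $W^1_p$ with $p<2$, see Section \ref{S:4}. Its proof is local, and so it also applies to contact circles of axisymmetric flows in $\R^3$, since the meridional flow preserves area when the square of the distance to the axis is used as a coordinate. We make no claim about general flows in $\R^3$, or about interfaces which change their topology.

Let us explain the idea of the proofs. Write $u=\nabla^\perp\psi:=(\p_y\psi,-\p_x\psi)$ with $\psi=0$ on the wall $y=0$. If the interface is a graph $x=X(t,y)$, then the area $Z(t,y):=\int_0^yX(t,y')\,dy'$ solves the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\p_tZ=\psi(t,\p_yZ,y).
\end{equation}
Under \eqref{noslip} the right-hand side is $o(y)$, and the contact point $\lim_{y\to0}Z/y$ cannot move. For a folded interface, the rate of change of the area below the height $y$ is an alternating sum of values of $\psi$, with an uncontrolled number of terms. We avoid this sum by regarding the interface as a multivalued solution of \eqref{HJ}. A theorem of Sikorav and Chaperon then selects one point of the interface at almost every height in such a way that \eqref{HJ} remains valid.

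The paper is organized as follows. In Section \ref{S:2} we use the selector to prove a displacement inequality for smooth families of arcs. Section \ref{S:3} extends it to material arcs by approximation. Theorems \ref{T:A} and \ref{T:B} are deduced in Section \ref{S:4}.

\section{The displacement inequality for smooth arcs}\label{S:2}

In this section we fix a compact interval $I=[\sigma_-,\sigma_+]$ and two numbers $a<b$. A \emph{line} is a $C^1$ embedding $\Lambda:\R\to\R^2$ with $\Lambda(\sigma)=(0,\sigma)$ for large $|\sigma|$. It is a \emph{completion} of $c\in C^1(I,\R^2)$ if
\[
\Lambda=c\ \text{ on $I$},\qquad\Lambda((-\infty,\sigma_-])\subset[y<a],\qquad\Lambda([\sigma_+,\infty))\subset[y>b].
\]
Let $\cA$ be the set of all arcs $c$ which possess a completion.

A \emph{path in $\cA$} is a continuous map $c:[0,T]\times I\to\R^2$ with $c(t,\cdot)\in\cA$ which is smooth on $[t_{j-1},t_j]\times I$ for each interval of some finite partition of $[0,T]$. Paths of lines are defined likewise, with $\Lambda(t,\sigma)=(0,\sigma)$ for $|\sigma|\geq R$ and $R$ independent of $t$. A \emph{flux function} of a path is a function $k(t,\sigma)$, smooth on each of these pieces, such that
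\begin{equation}\label{flux}
\p_\sigma k=\det(\p_tc,\p_\sigma c).
\end{equation}
It is determined up to a function of time, and \eqref{flux} is invariant under changes of coordinates with Jacobian $1$.

For $y\in(a,b)$, let $x^c_-(t,y)$ and $x^c_+(t,y)$ be the smallest and the largest abscissa of the points of $c(t,I)$ of height at most $y$. Let $k_-(t,y)$ and $k_+(t,y)$ be the smallest and the largest value of $k(t,\sigma)$ among those $\sigma$ for which $c(t,\sigma)$ has height exactly $y$. The main result of this section is the following estimate.

\begin{thm}\label{T:1}
Let $c$ be a path in $\cA$ with flux function $k$. There is a null set $N$ such that, for all $y_0<y$ in $(a,b)\setminus N$,
\begin{equation}\label{smooth}
(y-y_0)\big(x^c_-(T,y)-x^c_+(0,y)\big)\leq\int_0^T\big(k_+(t,y)-k_-(t,y_0)\big)\,dt.
\end{equation}
\end{thm}

\subsection{Completion of the arcs}

Let $E$ be a linear operator which extends functions on $I$ to functions supported in a fixed compact interval and which is bounded in every $C^m$ norm, cf. \cite{Se64}. If $\Lambda$ is a completion of $c$ and $\tilde c$ is close to $c$ in $C^1$, then
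\begin{equation}\label{ext}
\Lambda+E(\tilde c-c)\quad\text{is a completion of $\tilde c$},
\end{equation}
because embeddings are stable under such perturbations. Hence $\cA$ is open in $C^1(I,\R^2)$. Moreover, a smooth $c\in\cA$ has a smooth completion, namely $\tilde\Lambda+E(c-\tilde\Lambda|_I)$, where $\tilde\Lambda$ is a fine mollification of $\Lambda$ with an even kernel.

We shall use a standard consequence of the smooth Schoenflies theorem, see \cite{Ep66} and \cite[Section 1.2]{FM12}:
\begin{itemize}
\item[(S)] Two smooth proper embeddings of an open interval into a simply connected planar domain which agree outside a compact subinterval are joined by a smooth path of proper embeddings, all of which agree outside some compact subinterval.
\end{itemize}

\begin{lemma}\label{L:1}
Any two smooth completions $\Lambda_0,\Lambda_1$ of an arc $c\in\cA$ are joined by a path of lines, each of which is a completion of $c$.
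\end{lemma}

\begin{proof}
Let $\zeta_\delta$ be a cut-off function which equals $1$ within distance $\delta$ of $I$, vanishes beyond distance $2\delta$, and satisfies $|\zeta_\delta'|\leq C/\delta$. Since $\Lambda_1-\Lambda_0$ is smooth and vanishes on $I$, we have $\zeta_\delta(\Lambda_1-\Lambda_0)\to0$ in $C^1$ as $\delta\to0$. For small $\delta$, the segment from $\Lambda_0$ to $\Lambda_0+\zeta_\delta(\Lambda_1-\Lambda_0)$ thus consists of completions of $c$. We may therefore assume that $\Lambda_0=\Lambda_1$ in a neighbourhood of $I$.

The complement of the open set $[y<a]\setminus c(I)$ in the Riemann sphere is connected, because $c(I)$ meets $[y\geq a]$. All components of this open set are consequently simply connected. Let $D$ be the component which contains the lower end of the $y$-axis. The restrictions of $\Lambda_0$ and $\Lambda_1$ to $(-\infty,\sigma_-)$ are proper embeddings into $D$ and agree outside a compact subinterval. By (S), we can deform the first into the second inside $D$. The restrictions to $(\sigma_+,\infty)$ are treated in the same way inside $[y>b]\setminus c(I)$.
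\end{proof}

\subsection{Selection of a single branch}

We recall the existence theorem for variational (minimax) solutions of Hamilton--Jacobi equations. It is due to Sikorav and Chaperon \cite{Ch91}, see also \cite[Section 2.2]{Be13}, \cite[Appendix E]{Ro19}, and \cite[Theorem 2.1]{PPS03}. In the usual notation, $y$ is the position, $x$ is the momentum, the Hamiltonian is $-K$, and the initial datum is zero.

\begin{thm}[Sikorav, Chaperon]\label{T:SC}
Let $K\in C^\infty([T_0,T]\times\R^2)$ be bounded together with all its derivatives. Let $\phi_t$ be the flow of $\nabla^\perp K$ for which $\phi_{T_0}$ is the identity. Then there exists a locally Lipschitz function $Z:[T_0,T]\times\R\to\R$ such that, for almost all $(t,y)$,
\[
(\p_yZ(t,y),y)\in\phi_t(\{0\}\times\R)\qquad\text{and}\qquad\p_tZ(t,y)=K(t,\p_yZ(t,y),y).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:1}]
By \eqref{ext} and compactness, $[0,T]$ splits into finitely many intervals on each of which $c$ is smooth and has a smooth path of completions. At each point of subdivision we insert a time interval during which $c$ is at rest, $k=0$, and one completion is deformed into the next as in Lemma \ref{L:1}. This changes neither side of \eqref{smooth}. Thus we may assume that $c$ is the restriction of a path of completions $\Lambda$.

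Using (S) in $\R^2$, we continue $\Lambda$ to a path of lines on $[-1,T]$ with $\Lambda(-1,\sigma)=(0,\sigma)$, and we extend $k$ to a flux function of $\Lambda$. The inequality \eqref{smooth} is also invariant under increasing changes of time, provided $k$ is multiplied by the derivative of the time change. Choosing one whose derivatives all vanish at the finitely many break points, we may assume that $\Lambda$ and $k$ are smooth on $[-1,T]\times\R$.

By \eqref{flux}, $k(t,\sigma)=k(t,\pm R)$ for $\pm\sigma\geq R$. Choose a smooth function $K_0(t,x,y)$, independent of $x$, which equals $k(t,\pm R)$ for $\pm y\geq R$. Then $k-K_0(t,\Lambda)$ is a smooth function with compact support on the properly embedded surface
\[
\Sigma:=\{(t,\Lambda(t,\sigma)):t\in[-1,T],\ \sigma\in\R\}.
\]
We extend it to a smooth function with compact support in $[-1,T]\times\R^2$ and add $K_0$. This gives a function $K$ as in Theorem \ref{T:SC} with $K(t,\Lambda)=k$. Differentiating this identity, we find
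\[
\det(\nabla^\perp K(t,\Lambda),\p_\sigma\Lambda)=\p_\sigma k=\det(\p_t\Lambda,\p_\sigma\Lambda).
\]
The vector field $(1,\nabla^\perp K)$ is therefore tangent to $\Sigma$, and $\phi_t(\{0\}\times\R)=\Lambda(t,\R)$.

Let $Z$ be given by Theorem \ref{T:SC}. For $t\geq0$, every point of $\Lambda(t,\R)$ with height in $(a,b)$ belongs to $c(t,I)$. Hence, almost everywhere in $(0,T)\times(a,b)$,
\begin{equation}\label{sel}
(\p_yZ(t,y),y)\in c(t,I),\qquad k_-(t,y)\leq\p_tZ(t,y)\leq k_+(t,y).
\end{equation}
By Fubini's theorem there is a null set $N$ such that, for $y\in(a,b)\setminus N$, \eqref{sel} holds for almost all $t$. Given $y_0<y$ in $(a,b)\setminus N$, set $W(t):=Z(t,y)-Z(t,y_0)$. The second relation in \eqref{sel} shows that $W(T)-W(0)$ is bounded above by the right-hand side of \eqref{smooth}. Integrating the first relation between the heights $y_0$ and $y$, we get
\[
(y-y_0)\,x^c_-(t,y)\leq W(t)\leq(y-y_0)\,x^c_+(t,y)
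\]
for almost all $t$. These inequalities extend to all $t\in[0,T]$, since $W$ is continuous, $x^c_-(\cdot,y)$ is lower semicontinuous, and $x^c_+(\cdot,y)$ is upper semicontinuous. Using them at $t=T$ and $t=0$, we obtain \eqref{smooth}.
\end{proof}

\section{The displacement inequality for material arcs}\label{S:3}

Let $Q:=J\times[0,h]$, where $J$ is a compact interval. Throughout this section we assume that
\begin{itemize}
\item $\psi\in L_1(0,T;H^2(Q))$ vanishes at $y=0$, and $u=\nabla^\perp\psi$;
\item $\gamma$ is a material arc in the interior of $Q$, and $\gamma(t,0)$ and $\gamma(t,1)$ have height $0$ and $h$, respectively, for all $t$.
\end{itemize}
In particular $\psi\in L_1(0,T;C(Q))$. As before, $x_-(t,y)$ and $x_+(t,y)$ denote the extreme abscissae of the points of $\Gamma(t)$ of height at most $y$.

\begin{thm}\label{T:2}
For almost all $y\in(0,h)$ we have
\begin{equation}\label{disp}
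y\big(x_-(T,y)-x_+(0,y)\big)\leq\int_0^T\max_{x\in J}\psi(t,x,y)\,dt.
\end{equation}
\end{thm}

\subsection{Approximation by smooth arcs}

Fix $0<a<b<h$. As $\gamma$ is uniformly continuous, there is $\e\in(0,1/2)$ such that
\[
\gamma(t,[0,\e])\subset[y<a]\quad\text{and}\quad\gamma(t,[1-\e,1])\subset[y>b]\qquad\text{for all $t\in[0,T]$}.
\]
We use the notation of Section \ref{S:2} with $I:=[\e,1-\e]$.

\begin{lemma}\label{L:2}
For every $t\in[0,T]$, the restriction of $\gamma(t,\cdot)$ to $I$ belongs to $\cA$.
\end{lemma}

\begin{proof}
Pick $\sigma_1\in(0,\e)$ such that $\gamma(t,\sigma_1)$ is lower than all points of $\gamma(t,[\e,1])$. Let $\sigma_2\in[\sigma_1,\e)$ minimize the height of $\gamma(t,\cdot)$ on $[\sigma_1,1]$. The vertical ray which descends from $\gamma(t,\sigma_2)$ does not meet $\gamma(t,(\sigma_2,1])$, and it forms an angle of at least $\pi/2$ with this arc. We round off the corner and lead the ray to the $y$-axis inside $[y<0]$. This completes the lower end within $[y<a]$. The upper end is completed symmetrically within $[y>b]$.
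\end{proof}

We next regularize the motion. The mollification is carried out in coordinates in which the kinematic condition is a conservation law, so that no commutator arises.

\begin{lemma}\label{L:3}
There exist a partition $0=t_0<\dots<t_m=T$ and, for each $j$, smooth maps $c_n^j:[t_{j-1},t_j]\times I\to\R^2$ with flux functions $k_n^j$ such that, as $n\to\infty$,
\begin{align}
&\max_{t\in[t_{j-1},t_j]}\|c_n^j(t,\cdot)-\gamma(t,\cdot)\|_{C^1(I)}\to0,\label{C1}\\
&\int_{t_{j-1}}^{t_j}\max_{\sigma\in I}\big|k_n^j(t,\sigma)-\psi(t,\gamma(t,\sigma))\big|\,dt\to0.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
We continue $\gamma$ to be at rest, and $\psi$ to be zero, for $t\notin[0,T]$. By compactness, it suffices to construct the approximations for $t$ in a neighbourhood of a given $t_*\in[0,T]$.

Let $I'\subset(0,1)$ be a compact interval containing $I$ in its interior, and let $\nu:I'\to\R^2$ be smooth with $\det(\p_\sigma\gamma(t_*,\cdot),\nu)>0$. If $e$ is a smooth curve sufficiently close to $\gamma(t_*,\cdot)$ in $C^1(I')$, then $(s,r)\mapsto e(s)+r\nu(s)$ is an embedding of $I'\times[-r_0,r_0]$ into the interior of $Q$, with $r_0>0$ independent of $e$. We replace the coordinate $r$ by the integral of the Jacobian from $0$ to $r$. Taking $e$ close enough and restricting the domain, we obtain a smooth chart $\Xi$ with Jacobian $1$ on a rectangle $I''\times(-2r_1,2r_1)$, where $I''$ is open, with the following property. For $t$ near $t_*$, the part of $\Gamma(t)$ in the image of $\Xi$ contains $\gamma(t,I)$ and is a graph $r=f(t,s)$, where $|f|\leq r_1$ and $f$, $\p_sf$ are continuous.

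In these coordinates the velocity has the stream function $\tilde\psi:=\psi\circ\Xi$. By Definition \ref{D:1}\,(c), the characteristic function of $[r<f]$ solves the continuity equation for $0<t<T$. We test it with $\xi(t,s)\omega(r)$, where $\omega\in C_0^\infty((-2r_1,2r_1))$ equals $1$ on $[-r_1,r_1]$. Setting $q(t,s):=\tilde\psi(t,s,f(t,s))$ and integrating by parts in $r$, we get
\begin{align*}
0&=\int_{[r<f]}\big(\omega\p_t\xi+\omega\p_r\tilde\psi\,\p_s\xi-\omega'\xi\p_s\tilde\psi\big)\,dr\,ds\,dt\\
&=\int\big(f\p_t\xi+q\p_s\xi\big)\,ds\,dt-\int_{[r<0]}\omega'\p_s(\xi\tilde\psi)\,dr\,ds\,dt.
\end{align*}
The last integral vanishes, so that
\begin{equation}\label{cons}
\p_tf+\p_sq=0
\end{equation}
in distributions. Since $f$ is continuous and $q$ is integrable, \eqref{cons} also holds across $t=0$ and $t=T$.

For $\sigma\in I$, let $s(t,\sigma)$ be the first coordinate of $\Xi^{-1}(\gamma(t,\sigma))$. Let $f_n$ and $q_n$ be the mollifications of $f$ and $q$ in $(t,s)$ with the same kernel, and let $s_n$ be mollifications of $s(\cdot,\cdot)$. We define
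\[
c_n(t,\sigma):=\Xi\big(s_n(t,\sigma),f_n(t,s_n(t,\sigma))\big),\qquad k_n(t,\sigma):=q_n(t,s_n(t,\sigma)).
\]
The pair $(f_n,q_n)$ solves \eqref{cons} and $\Xi$ has Jacobian $1$. Therefore
\[
\det(\p_tc_n,\p_\sigma c_n)=-(\p_tf_n)(t,s_n)\,\p_\sigma s_n=\p_\sigma k_n,
\]
and $k_n$ is a flux function of $c_n$. The functions $f_n,\p_sf_n,s_n,\p_\sigma s_n$ converge locally uniformly, which gives \eqref{C1}. Finally, $q$ is integrable in time with values in the continuous functions of $s$, and $q_n\to q$ locally in that norm. Together with the uniform convergence of $s_n$ and dominated convergence, this yields \eqref{C2}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{T:2}]
We join the maps $c_n^1,\dots,c_n^m$ to a single path $c_n$. At each $t_j$, $0<j<m$, we insert a time interval of length one, on which we interpolate linearly between $c_n^j(t_j,\cdot)$ and $c_n^{j+1}(t_j,\cdot)$. On the inserted intervals we use the flux function which vanishes at $\sigma=\e$. By \eqref{flux} and \eqref{C1}, it tends uniformly to zero. According to Lemma \ref{L:2}, the arcs $\gamma(t,\cdot)|_I$ form a compact subset of the open set $\cA$. Hence $c_n$ is a path in $\cA$ for large $n$. Theorem \ref{T:1} applies to all these paths when $y_0<y$ lie in $(a,b)$ and outside a common null set.

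Every limit of points of the final arcs of $c_n$ with height at most $y$ is a point of $\Gamma(T)$ with height at most $y$, and similarly for the initial arcs. The lower limit of the left-hand side of \eqref{smooth} is thus at least $(y-y_0)(x_-(T,y)-x_+(0,y))$.

If $c_n^j(t,\sigma)$ has height $y$, then the height of $\gamma(t,\sigma)$ differs from $y$ by a quantity which tends uniformly to zero. The same holds for $y_0$. From \eqref{C2}, the uniform continuity of $\psi(t,\cdot)$ on $Q$, and dominated convergence, we now obtain
\begin{equation}\label{two}
(y-y_0)\big(x_-(T,y)-x_+(0,y)\big)\leq\int_0^T\Big(\max_{x\in J}\psi(t,x,y)-\min_{x\in J}\psi(t,x,y_0)\Big)\,dt.
\end{equation}
Letting $a\to0$ and $b\to h$ along sequences, we see that \eqref{two} holds for all $y_0<y$ in $(0,h)$ outside a null set. Because $\psi\in L_1(0,T;C(Q))$ vanishes at $y=0$, the limit $y_0\to0$ gives \eqref{disp}.
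\end{proof}

\section{Pinning and minimal dissipation}\label{S:4}

It remains to estimate the right-hand side of \eqref{disp} in terms of the dissipation.

\subsection{The no-slip wall}

\begin{proof}[Proof of Theorem \ref{T:A}]
We show that $\gamma(\cdot,0)$ is constant near any given $t_*\in[0,T]$. We start with normal coordinates along $\p\Omega$ and modify the normal variable as in the proof of Lemma \ref{L:3}. This identifies a neighbourhood of $\gamma(t_*,0)$ in $\ov\Omega$ with a rectangle $J\times[0,h_0]$, by a smooth map with Jacobian $1$ which sends the wall to $y=0$. In these coordinates the velocity is $\nabla^\perp\psi$, where $\psi\in L_1(0,T;H^2(J\times(0,h_0)))$, and both $\psi$ and $\nabla\psi$ vanish at $y=0$.

Choose $\sigma_0\in(0,1)$ so small that $\gamma(t_*,(0,\sigma_0])$ lies in the interior of the rectangle. The height of $\gamma(t_*,\cdot)$ is a $C^1$ function of one variable on $(0,\sigma_0)$. By Sard's theorem it has a regular value $h>0$ smaller than the height of $\gamma(t_*,\sigma_0)$. At the first parameter where the height $h$ is reached, the arc crosses $y=h$ transversally. Hence, for $t$ near $t_*$, the first parameter $\sigma(t)$ at which $\gamma(t,\cdot)$ reaches this height is well defined and continuous in $t$. The arc $(t,\sigma)\mapsto\gamma(t,\sigma(t)\sigma)$ then satisfies the assumptions of Section \ref{S:3} on every interval $[t_1,t_2]$ close to $t_*$.

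Let $y<\min\{h,|J|\}$, and let $B\subset J\times[0,y]$ be a square of side $y$. Since $\psi$ and $\nabla\psi$ vanish on its lower side, the inequalities of Sobolev and Poincar\'e give, after scaling,
\[
\max_B|\psi(t,\cdot)|\leq Cy\|\nabla^2\psi(t)\|_{L_2(B)}
\]
with an absolute constant $C$. By Theorem \ref{T:2}, for almost all such $y$,
\[
x_-(t_2,y)-x_+(t_1,y)\leq C\int_0^T\|\nabla^2\psi(t)\|_{L_2(J\times(0,y))}\,dt.
\]
The right-hand side tends to zero with $y$, by dominated convergence. The arc is compact and meets the wall only at the contact point $(x_0(t),0)$, so that $x_\pm(t,y)\to x_0(t)$ as $y\to0$. We conclude that $x_0(t_2)\leq x_0(t_1)$. Reversing the direction of time and the sign of $u$ gives the opposite inequality.
\end{proof}

\subsection{The wall with slip}

To find the optimal constant we need a sharp weighted estimate for the stream function. We write $\ell:=\log(h/\lambda)$.

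\begin{lemma}\label{L:4}
Let $u\in H^1(\HH)$ be divergence free with $u_2=0$ on $\p\HH$. Set $g:=u_1(\cdot,0)$ and $\psi(x,y):=\int_0^yu_1(x,y')\,dy'$. Then, for every compact interval $J$,
\[
\int_\lambda^h\max_{x\in J}\psi(x,y)\,\frac{dy}{y^2}\leq\Big(\frac\ell\kappa+\frac2\pi\Big)^{1/2}\Big(2\|Du\|_{L_2(\HH)}^2+\frac1\lambda\|g\|_{L_2(\R)}^2\Big)^{1/2}.
\]
\end{lemma}

Before proving the lemma, we deduce the lower bound from it.

\begin{proof}[Proof of Theorem \ref{T:B}\,{\rm(a)}]
Choose $J$ so large that the abscissae of all points of the arcs $\Gamma(t)$ lie in its interior. By assumption $x_-(T,y)-x_+(0,y)\geq d$. We divide \eqref{disp} by $y^2$ and integrate over $(\lambda,h)$. Lemma \ref{L:4} and H\"older's inequality in time give
\[
d\ell\leq\Big(\frac\ell\kappa+\frac2\pi\Big)^{1/2}\big(T\cD_\lambda(u)\big)^{1/2}.
\]
Consequently,
\[
\frac{T}{d^2}\cD_\lambda(u)\geq\frac{\kappa\ell^2}{\ell+2\kappa/\pi}\geq\kappa\ell-\frac{2\kappa^2}{\pi}.
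\]
Since $\kappa<4.3$, we have $2\kappa^2/\pi<12$, and \eqref{lower} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:4}]
We have $u=\nabla^\perp\psi$ and $2|Du|^2=|\nabla u|^2-2\det\nabla u$. The determinant integrates to zero because $u_2\in H^1_0(\HH)$. Hence $2\|Du\|_{L_2}^2=\|\nabla^2\psi\|_{L_2}^2$.

Let $V$ be the completion of $C_0^\infty(\HH)$ in the norm $\|\nabla^2\cdot\|_{L_2}$. By Hardy's inequality, $V$ consists of the functions with square integrable Hessian which vanish on $\p\HH$ together with their gradient. With the Poisson kernel $P_y(x):=y/(\pi(x^2+y^2))$, we split
\[
\psi=\psi_0+\psi_1,\qquad\psi_1(x,y):=y\,(P_y*g)(x).
\]
The function $\psi_1$ is biharmonic and has the same Cauchy data on $\p\HH$ as $\psi$. Its Hessian is square integrable, as $g\in H^{1/2}(\R)$. It follows that $\psi_0\in V$ and that $\nabla^2\psi_0$ is orthogonal to $\nabla^2\psi_1$ in $L_2$. Thus
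\begin{equation}\label{orth}
\|\psi_0\|_V^2\leq2\|Du\|_{L_2}^2.
\end{equation}
From $\|P_y\|_{L_2(\R)}^2=1/(2\pi y)$ we obtain
\begin{equation}\label{psi1}
\int_\lambda^h\max_{x\in J}\psi_1(x,y)\,\frac{dy}{y^2}\leq\|g\|_{L_2}\int_\lambda^\infty\frac{dy}{\sqrt{2\pi}\,y^{3/2}}=\Big(\frac{2}{\pi\lambda}\Big)^{1/2}\|g\|_{L_2}.
\end{equation}

The reproducing kernel of $V$ is the Green function of $\Delta^2$ in $\HH$ with clamped boundary conditions. By Boggio's formula, cf. \cite[Section 2.6]{GGS10}, it equals
\[
G(z,z')=\frac{yy'}{4\pi}\,\Phi\Big(\frac{|z-z'|^2}{4yy'}\Big),\qquad
\Phi(p):=1-p\log\Big(1+\frac1p\Big)=\int_0^1\frac{\tau\,d\tau}{p+\tau}.
\]
The function $\Phi$ is positive and decreasing. For given heights, $G$ is therefore largest when $z$ and $z'$ lie on the same vertical line.

Let $z(y)$ be the leftmost point at which $\psi_0$ attains its maximum on $J\times\{y\}$. It depends measurably on $y$. With $w:=\int_\lambda^hG(\cdot,z(y))\,y^{-2}\,dy\in V$ we have
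\begin{equation}\label{psi0}
\int_\lambda^h\max_{x\in J}\psi_0(x,y)\,\frac{dy}{y^2}=(\psi_0|w)_V\leq\|\psi_0\|_V\|w\|_V.
\end{equation}
The monotonicity of $\Phi$ and the substitution $y'=ye^{2v}$ lead to
\begin{align*}
\|w\|_V^2&=\int_\lambda^h\!\!\int_\lambda^hG(z(y),z(y'))\,\frac{dy\,dy'}{(yy')^2}
\leq\frac1{4\pi}\int_\lambda^h\!\!\int_0^\infty\Phi\Big(\frac{(y-y')^2}{4yy'}\Big)\frac{dy'}{y'}\frac{dy}{y}\\
&=\frac\ell\pi\int_0^\infty\Phi(\sinh^2v)\,dv.
\end{align*}
For $\tau=\cos^2\alpha$ with $\alpha\in(0,\pi/2)$, taking $\tanh v$ as a new variable shows that
\[
\int_0^\infty\frac{dv}{\sinh^2v+\tau}=\frac{\alpha}{\sin\alpha\cos\alpha}.
\]
The integral representation of $\Phi$ now gives
\[
\int_0^\infty\Phi(\sinh^2v)\,dv=\int_0^{\pi/2}2\alpha\cos^2\alpha\,d\alpha=\frac{\pi^2-4}{8}.
\]
Hence $\|w\|_V^2\leq\ell/\kappa$. The assertion follows from \eqref{orth}--\eqref{psi0} and the Cauchy--Schwarz inequality in $\R^2$.
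\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{T:B}\,{\rm(b)}]
Let $(r,\theta)$ be polar coordinates in $\HH$. The right-angled wedge flow of \cite{HS71} has the stream function $r\Theta(\theta)$, where
\[
\Theta(\theta):=\frac{2\pi\theta\sin\theta+4\theta\cos\theta-4\sin\theta}{\pi^2-4}\quad\text{for $\theta\in[0,\pi/2]$},\qquad\Theta(\pi-\theta):=\Theta(\theta).
\]
One checks that $\Theta(0)=\Theta'(0)=\Theta'(\pi/2)=0$ and $\Theta(\pi/2)=1$. Moreover, $|\nabla^2(r\Theta)|=|\Theta''+\Theta|/r$ and
\begin{equation}\label{wedge}
\int_0^\pi(\Theta''+\Theta)^2\,d\theta=2\int_0^{\pi/2}\Big(\frac{4\pi\cos\theta-8\sin\theta}{\pi^2-4}\Big)^2d\theta=\kappa.
\end{equation}
Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. We set
\[
\Psi:=\zeta(r/h)\Big(\zeta(r/\lambda)\,y+\big(1-\zeta(r/\lambda)\big)\,r\Theta(\theta)\Big)\in H^2(\HH)
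\]
and, with $v_0:=d/T$,
\[
u(t,x,y):=v_0(\nabla^\perp\Psi)(x-v_0t,y).
\]
Then $\Psi=0$ on $\p\HH$, and $\Psi(0,y)=y$ for $0\leq y\leq h$. Thus $u_1=v_0$ on the segment $\{v_0t\}\times[0,h]$, which is therefore a material arc. It is displaced by the distance $d$.

By \eqref{wedge}, the region $2\lambda<r<h$ contributes at most $\kappa\ell$ to $\|\nabla^2\Psi\|_{L_2}^2$. By scaling, the regions $r<2\lambda$ and $h<r<2h$ contribute absolute constants. Finally $\p_y\Psi(x,0)=\zeta(|x|/\lambda)$, so that $\lambda^{-1}\|\p_y\Psi(\cdot,0)\|_{L_2}^2\leq4$. Altogether $\cD_\lambda(u)\leq Tv_0^2(\kappa\ell+C)$, as claimed.
\end{proof}

If we take $\Psi:=\zeta(r/h)\,r\Theta(\theta)$ instead, then $u$ vanishes on the wall, belongs to $L_\infty(0,T;W^1_p(\HH))$ for every $p\in[1,2)$, and still moves the contact point with speed $v_0$. The integrability exponent $2$ in Theorem \ref{T:A} is therefore sharp.

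\end{document}
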